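\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sym}{\mathsf{S}}
\newcommand{\alt}{\mathsf{A}}
\newcommand{\Nb}{\overline{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\case}[1]{\medskip\noindent{\sc #1}\quad}

\begin{document}

\title[Short proofs of composition length bounds]{Short proofs of the sharp
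bounds on the composition length of primitive groups and completely
reducible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasby, Praeger, Rosa and Verret found sharp upper bounds for the composition
length of permutation groups, primitive permutation groups and finite
completely reducible linear groups, and determined the groups attaining them.
We give short proofs of these three theorems, without Aschbacher's theorem,
the O'Nan--Scott theorem or a computer. The first proof is independent of the
classification of finite simple groups. The other two use it only through the
fact that a nonabelian simple group $S$ has no proper subgroup of index less
than $|\Out(S)|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $c(G)$ be the number of composition factors of a finite group $G$, counted
with multiplicity. If $G$ consists of permutations or of matrices, one would
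like to estimate $c(G)$ from the size of the set or space on which it acts.
Glasby, Praeger, Rosa and Verret \cite{GPRV} did this in the three theorems
below. We reprove all three, including the cases of equality, by a shorter
route. Subsection~\ref{context} compares the argument with earlier work.
Logarithms are to the base~$2$, and the notation for the extremal groups is
that of \cite{GPRV}.

\begin{definition}
Put $T_0=1$, acting on one point, and $T_{k+1}=\sym_4\wr T_k$, acting
imprimitively on $4^{k+1}$ points. For $k\ge0$, write $P_k$ for
$\sym_4\wr T_k$ in product action on $4^{4^k}$ points, and $L_k$ for
$\GL(2,2)\wr T_k$ acting on the direct sum of $4^k$ copies of $\F_2^2$.
\end{definition}

\begin{theorem}\label{perm}
Every permutation group $G$ with $r$ orbits on $n$ points satisfies
\[
 c(G)\le\tfrac43(n-r).
\]
Up to permutational isomorphism, the groups attaining the bound are exactly
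the products $T_{k_1}\times\dots\times T_{k_r}$, with $k_i\ge0$, acting on the
disjoint union of sets of sizes $4^{k_1},\dots,4^{k_r}$.
\end{theorem}

\begin{theorem}\label{prim}
Every primitive permutation group $G$ on $n\ge2$ points satisfies
\[
 c(G)\le\tfrac83\log n-\tfrac43.
\]
Up to permutational isomorphism, the groups attaining the bound are exactly
the $P_k$ with $k\ge0$.
\end{theorem}

\begin{theorem}\label{lin}
Let $p$ be a prime, let $H\le\GL(d,p^f)$, and suppose that the natural module
is a direct sum of $r$ irreducible $H$-modules. Then
\[
 c(H)\le\left(\tfrac83\log p-1\right)df-r\left(\log f+\tfrac43\right).
\]
Up to conjugacy in $\GL(d,p^f)$, the groups attaining the bound are exactly
\begin{enumerate}[\rm(a)]
\item $L_{k_1}\times\dots\times L_{k_r}$, where $p^f=2$ and $k_i\ge0$; and
\item $\GL(1,4)^d$, where $p^f=4$ and $r=d$.
\end{enumerate}
\end{theorem}

The arXiv version of \cite{GPRV} has $k_i>0$ in (a). The value $0$ must be
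allowed, as it is in the proof given there.

\subsection{Context and discussion}\label{context}

The inequality in Theorem~\ref{perm} goes back to Fisher \cite[Lemma~2]{F}.
Bounds like those in Theorems~\ref{prim} and~\ref{lin}, with larger or
unspecified constants, appear in \cite{Pyb,LuMM,GMP}. See the introduction of
\cite{MS} for later work, including further sharp bounds for linear groups due
to Holt and Tracey.

In \cite{GPRV}, Theorem~\ref{perm} is deduced from Mar\'oti's bound \cite{M}
on the orders of primitive groups, which rests on the classification, and from
a database of the primitive groups of degree at most $24$. Theorem~\ref{lin}
is proved by going through the nine classes of Aschbacher \cite{Asch}, using
tables of maximal subgroups and Liebeck's bound on the orders of almost simple
linear groups. Theorem~\ref{prim} then follows by the O'Nan--Scott theorem.

We keep the elementary reductions of \cite{GPRV}. These are
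Lemma~\ref{product}, the intransitive and imprimitive cases of
Theorem~\ref{perm}, Cases 1--4 of Theorem~\ref{lin}, and the affine case of
Theorem~\ref{prim}; all are proved below. The remaining cases are replaced by
three arguments.

\begin{enumerate}[(1)]
\item If a permutation group has a nonabelian minimal normal subgroup, then
the Frattini argument gives a proper subgroup of \emph{larger} composition
length. So only affine groups need attention in Theorem~\ref{perm}.
\item In a primitive linear group $H$ we take a single minimal nonabelian
normal subgroup $N$. Its centraliser $C$ is completely reducible in smaller
dimension, so induction bounds $c(C)$. What remains is $H/C\le\Aut(N)$, for
which rough estimates suffice. This replaces six of Aschbacher's classes.
\item For a non-affine primitive group we factor out the simple factors of the
socle, one or two at a time, by passing to the action on their orbits. This
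replaces the O'Nan--Scott theorem.
\end{enumerate}

These arguments have precedents. Passing to a Sylow normaliser is a familiar
device. The study of primitive linear groups through their minimal noncentral
normal subgroups goes back to Suprunenko, and is used for related problems in
\cite[Theorem~4.1]{GMP} and \cite{MS}. Closest to our Section~\ref{seclin} is
the work of Eberhard, Maini, Sabatini and Tracey \cite[Section~4]{EMST}. They
bound a different function of the composition factors, using the structure
theorem for the generalised Fitting subgroup of a primitive linear group and
an induction in which, as here, the characteristic may change. Applying
induction to $C$ lets us do without that structure theorem.
Lemma~\ref{socle} is a relative of the degree bound in
\cite[Proposition~5.2.7]{KL}. The companion results of \cite{GPRV} on
non-affine, quasiprimitive and semiprimitive groups are neither used nor
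reproved here.

\section{Preliminaries}

Let $\ell(m)$ be the number of prime factors of $m$, counted with
multiplicity. If $X\le Y$, then $c(X)\le\ell(|Y|)\le\log|Y|$. If
$N\trianglelefteq G$, then $c(G)=c(N)+c(G/N)$. Hence a proper subnormal
subgroup of $G$ has smaller composition length than $G$.

\begin{lemma}\label{product}
\begin{enumerate}[\rm(a)]
\item Suppose that $G\le G_1\times\dots\times G_r$ projects onto a normal
subgroup of each $G_i$. Then $c(G)\le\sum_i c(G_i)$, with equality only if $G$
is the whole product.
\item Let $G$ act faithfully on a disjoint union of $b$ sets, or a direct sum
of $b$ vector spaces, permuting these $b$ parts transitively. Let $A$ be the
group induced on one part by its stabiliser, and $B$ the group induced on the
set of parts. Then $c(G)\le b\,c(A)+c(B)$, with equality only if $G=A\wr B$ in
its natural action.
\end{enumerate}
\end{lemma}

\begin{proof}
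(a) Let $N_i$ consist of the elements of $G$ whose first $i-1$ coordinates are
trivial. Then $N_i\trianglelefteq G$, and $N_i/N_{i+1}$ is isomorphic to the
projection of $N_i$ to $G_i$, which is subnormal in $G_i$. Thus
$c(N_i/N_{i+1})\le c(G_i)$, with equality only if $|N_i/N_{i+1}|=|G_i|$. Now
sum over $i$, and compare orders in the case of equality.

(b) Identifying the parts by means of elements of $G$ embeds $G$ in $A\wr B$.
The subgroup $G\cap A^b$ has quotient $B$ and is normal in the stabiliser of
each part, so (a) applies to it.
\end{proof}

For a nonabelian finite simple group $S$, put $\lambda(S)=\ell(|\Out(S)|)$.
The following known fact is our only use of the classification.

\begin{lemma}\label{out}
If a nonabelian finite simple group $S$ has a proper subgroup of index $m$,
then $|\Out(S)|\le m$. In particular $\lambda(S)\le\log m$.
\end{lemma}

Much more is true; see \cite[Lemma~2.7]{AG} and \cite[Lemma~7.7]{GMP}. For
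instance, \cite[Lemma~4]{HT} gives $3|\Out(S)|<m$ unless $S$ is $\alt_5$,
$\alt_6$, $\PSL(2,8)$ or $\PSL(3,4)$. For these four groups $|\Out(S)|$ is
$2,4,3,12$ and the least value of $m$ is $5,6,9,21$, respectively.

\section{Proof of Theorem~\ref{perm}}

\begin{proof}[Proof of Theorem~\ref{perm}]
Since $c(T_k)=4+4^2+\dots+4^k=\frac43(4^k-1)$, the listed groups attain the
bound. For the rest we use induction on $n+|G|$, the case $n=1$ being trivial.
If $r>1$, the result follows from Lemma~\ref{product}(a) and induction, applied
to the groups induced on the orbits. If $G$ is transitive and permutes $b$
blocks, where $1<b<n$, then Lemma~\ref{product}(b) and induction give
\[
 c(G)\le b\cdot\tfrac43(n/b-1)+\tfrac43(b-1)=\tfrac43(n-1),
\]
and equality forces $G=T_i\wr T_j=T_{i+j}$ for some $i,j$. So let $G$ be
primitive, and let $N$ be a minimal normal subgroup.

Suppose that $N=S^k$ with $S$ nonabelian simple, and let $Q\ne1$ be a Sylow
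subgroup of $S$. If $N_S(Q)$ were simple, it would equal $Q$ and have prime
order, and Burnside's transfer theorem would give $Q$ a normal complement in
$S$. Hence $c(N_S(Q))\ge2$. The subgroup $X=N_G(Q^k)$ is proper, $G=NX$ by the
Frattini argument, and $X\cap N=N_S(Q)^k$. By induction,
\[
 c(G)=c(G/N)+k<c(G/N)+c(X\cap N)=c(X)\le\tfrac43(n-1).
\]

Suppose instead that $N$ is abelian. Then $n=p^d$ with $p$ prime, and
$G\le\AGL(d,p)$. So $|G|<n^{d+1}$ and $c(G)<(d+1)\log n$. The last expression
is at most $\frac43(n-1)$ for $n\ge16$, because $d\le\log n$, and also for
$n=5,7,9,11,13$. For $n=2,3,4,8$ the group $\AGL(d,p)$ has order
$2,6,24,1344$, so $c(G)\le1,2,4,8$ respectively. The bound holds in each case,
with equality only for $G=\sym_4=T_1$.
\end{proof}

\begin{corollary}\label{aut}
Let $N=S_1\times\dots\times S_k$, where $k\ge1$ and the $S_i$ are nonabelian
simple. If $\Inn(N)\le X\le\Aut(N)$, then
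\[
 c(X)\le\sum_{i=1}^k\bigl(\lambda(S_i)+1\bigr)+\tfrac43(k-1).
\]
\end{corollary}

\begin{proof}
Let $Y$ be the kernel of the action of $X$ on $\{S_1,\dots,S_k\}$. Then
$Y/\Inn(N)$ embeds in $\prod_i\Out(S_i)$, and $c(X/Y)\le\frac43(k-1)$ by
Theorem~\ref{perm}.
\end{proof}

\section{Proof of Theorem~\ref{lin}}\label{seclin}

\begin{proof}[Proof of Theorem~\ref{lin}]
Put $q=p^f$, $F=\F_q$, $V=F^d$, and
\[
 \gamma=\gamma(q)=\left(\tfrac83\log p-1\right)f,\qquad
 \delta=\delta(q)=\log f+\tfrac43 .
\]
The claim is that $c(H)\le\gamma d-r\delta$. Note that this implies
$c(H)\le\gamma d-\delta$, whatever the value of $r$.

The group $L_k$ is irreducible, since it permutes transitively $4^k$ summands
which are pairwise nonisomorphic irreducible modules for its base group. Also
\[
 c(L_k)=2\cdot4^k+\tfrac43(4^k-1)=\gamma(2)\cdot2^{2k+1}-\delta(2),\qquad
 c(\GL(1,4))=1=\gamma(4)-\delta(4).
\]
So the listed groups attain the bound. For the rest we treat all primes
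together, using induction on $|V|$ and, for fixed $|V|$, on $d$. In each case
below we assume that the earlier cases do not apply.

\case{Case 1. $r>1$.}
The result follows from Lemma~\ref{product}(a) and induction, applied to the
groups induced on the irreducible summands.

\case{Case 2. $d=1$.}
Here $c(H)\le\log(q-1)<\log q$. If $p$ is odd, then
$\gamma-\log q>\frac32f>f+\frac13\ge\delta$, so the bound is strict. If $p=2$,
then $c(H)\le f-1$, and
\[
 \gamma-\delta-(f-1)=\tfrac13(2f-1)-\log f .
\]
This is zero for $f=2$ and positive for every other positive integer $f$. So
the bound holds, with equality only for $H=\GL(1,4)$.

\case{Case 3. $H$ permutes the summands of a decomposition of $V$ into
$b\ge2$ nonzero subspaces.}
As $H$ is irreducible, it is transitive on the summands, and the group $A$ of
Lemma~\ref{product}(b) is irreducible. By that lemma, induction and
Theorem~\ref{perm},
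\[
 c(H)\le b(\gamma d/b-\delta)+\tfrac43(b-1)=\gamma d-\delta-(b-1)\log f .
\]
So the bound holds. Equality forces $f=1$, hence $q=2$ and $A=L_i$, and then
$H=L_i\wr T_j=L_{i+j}$, for some $i,j$.

\case{Case 4. $H$ normalises a field $K$ with
$F\subsetneq K\subseteq\End_F(V)$.}
Let $e=[K:F]$ and $C=C_H(K)$, so that $|H:C|\le e$. The irreducible
$KC$-submodules of $V$ are permuted by $H$, so their sum is $V$. Thus $C$ is
completely reducible of dimension $d/e$ over $K$. Since $\gamma(q^e)=e\gamma$
and $\delta(q^e)=\delta+\log e$, induction gives
\[
 c(H)\le c(C)+\log e\le(\gamma d-\delta-\log e)+\log e=\gamma d-\delta .
\]
If equality holds, then $C$ is irreducible over $K$ and attains the bound. As
$|K|>2$, this means that $|K|=|V|=4$. Then $q=d=2$ and $c(H)=2$, so
$H=\GL(2,2)=L_0$.

\medskip
From now on Cases 1--4 do not apply, and we show that $c(H)<\gamma d-\delta$.

First, \emph{every subalgebra $R$ of $\End_F(V)$ which contains $F$ and is
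normalised by $H$ is a full matrix algebra over $F$}. Indeed, the radical of
$R$ maps $V$ onto a proper $H$-invariant subspace, so it is zero. The
primitive central idempotents of $R$ give a decomposition of $V$ whose
summands are permuted by $H$, so by Case~3 there is only one of them. By
Wedderburn's theorems $R$ is a full matrix algebra over its centre, and by
Case~4 this centre is $F$.

In particular, every abelian normal subgroup of $H$ consists of scalars. As
$H$ is irreducible and $d>1$, it follows that $H$ is nonabelian. Choose $N$
minimal among the nonabelian normal subgroups of $H$, and put
\[
 Z=Z(N),\qquad \Nb=N/Z,\qquad C=C_H(N),\qquad D=C_H(\Nb).
\]
Then $Z$ is the group of scalars in $N$, and it contains every normal subgroup
of $H$ lying properly in $N$. So $\Nb$ is a minimal normal subgroup of $H/Z$.
For $h\in D$, the map $xZ\mapsto[x,h]$ is a homomorphism from $\Nb$ to $Z$. As
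$Z$ is central in $H$, this defines an embedding of groups
\begin{equation}\label{hom}
 D/C\hookrightarrow\Hom(\Nb,Z).
\end{equation}

Let $R$ be the $F$-span of $N$. Then $R\cong M_a(F)$ with $a\ge2$, so we may
write $V=U\otimes W$ with $R=\End(U)\otimes1$, where $\dim U=a$ and
$\dim W=t=d/a$. The centraliser of $R$ is $1\otimes\End(W)$. Hence
$C\le\GL(W)$, and as a $C$-module $V$ is a sum of copies of $W$. By Clifford's
theorem $C$ is completely reducible on $V$, and so on $W$. Induction gives
$c(C)\le\gamma t-\delta$. It is therefore enough to prove that
\begin{equation}\label{goal}
 c(H/C)<\gamma t(a-1).
\end{equation}

\case{Case 5. $\Nb$ is elementary abelian, of order $s^u$ with $s$ prime.}
Since $Z$ is cyclic, \eqref{hom} shows that $|D/C|$ divides $s^u$. Since
$N\le D$ and $N\not\le C$, it also shows that $s$ divides $|Z|$, and hence
divides $q-1$. So $q\ge3$, and $\gamma\ge\gamma(3)>3.2$.

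Each $x\in N$ is a common eigenvector for the conjugation action of $N$ on
$R$, with eigenvalue $[x,h]$ for $h\in N$. The function $h\mapsto[x,h]$
determines the coset $xZ$. A transversal to $Z$ in $N$ is therefore linearly
independent. It also spans $R$, so $s^u=a^2$.

Now $H/D$ is an irreducible subgroup of $\GL(u,s)$, and $s^u=a^2<3^a\le|V|$.
By induction,
\[
 c(H/C)\le u+\left(\tfrac83\log s-1\right)u-\tfrac43
 =\tfrac{16}3\log a-\tfrac43 .
\]
If $a\ge4$, this is at most $\frac83a-\frac43<3.2\,(a-1)$, and \eqref{goal}
holds.

If $a\le3$, then $s=a$ and $u=2$. Commutation is a nonzero $H$-invariant
alternating form on $\Nb$, so $H/D\le\SL(2,a)$ and
\[
 c(H/C)\le2+\ell(|\SL(2,a)|)=2a .
\]
This gives \eqref{goal} if $a=3$. If $a=2$, then $q$ is odd, and \eqref{goal}
holds when $t\ge2$, and also when $q\ge5$, since then $\gamma>5$. There
remains only $H\le\GL(2,3)$, and here directly
$c(H)\le\ell(48)=5<2\gamma-\delta$.

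\case{Case 6. $\Nb=S_1\times\dots\times S_k$, where the $S_i$ are nonabelian
simple and conjugate under $H$.}
Put $\lambda=\lambda(S_1)$. Here $\Hom(\Nb,Z)=1$, so $D=C$ by \eqref{hom}.
Thus Corollary~\ref{aut} applies to $H/C$, and gives
\begin{equation}\label{semi}
 c(H/C)\le k(\lambda+1)+\tfrac43(k-1).
\end{equation}

Let $N_i$ be the preimage of $S_i$ in $N$, and $R_i$ its $F$-span. If
$h\in N_j$ with $j\ne i$, then $xZ\mapsto[x,h]$ is a homomorphism $S_i\to Z$,
and so is trivial. Hence the $R_i$ commute with one another, and they generate
$R$. So the radical of $R_i$ generates a nilpotent ideal of $R$, and the
centre of $R_i$ is central in $R$. It follows that $R_i\cong M_b(F)$, where
$b\ge2$ is independent of $i$ because the $R_i$ are conjugate. Then $R$ is a
quotient of the simple algebra $R_1\otimes\dots\otimes R_k$, whence $a=b^k$.

Put $x=(b-1)\log q$ and $y=(b-1)\gamma$. The group $S_1=N_1/Z$ embeds in
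$\PGL(b,q)$. As $\PGL(2,2)$ and $\PGL(2,3)$ are soluble, $x\ge2$. Moreover
$S_1$ acts nontrivially on a projective space with fewer than $2q^{b-1}$
points, so $\lambda<x+1$ by Lemma~\ref{out}. If $p=2$, then $x$ is an integer
and $\lambda+1\le x+1<\frac53x=y$. If $p$ is odd, then $\gamma>2\log q$ and
$\lambda+1<x+2\le2x<y$. In either case $y$ exceeds both $\lambda+1$ and
$\frac43$, so \eqref{semi} yields
\[
 c(H/C)<(2k-1)y\le(1+b+\dots+b^{k-1})y=\gamma(a-1).
\]
This proves \eqref{goal}, and with it the theorem.
\end{proof}

\section{Proof of Theorem~\ref{prim}}

The non-affine case rests on the following lemma.

\begin{lemma}\label{socle}
Let $N=S_1\times\dots\times S_k$ be a transitive permutation group of degree
$n$, where $k\ge1$ and the $S_i$ are nonabelian simple. Then
\[
 \sum_{i=1}^k\left(\lambda(S_i)+\tfrac73\right)<\tfrac83\log n .
\]
\end{lemma}

\begin{proof}
We use induction on $k$, and take $S_1$ to be a factor of least order. The
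orbits of $S_1$ form a system of blocks, of size $m\ge5$ say. Every normal
subgroup of $N$ is a product of some of the $S_i$, so the kernel of the action
on the blocks has the form $S_1\times M$, with $M$ such a product.

Let $\alpha$ be a point of a block $\Delta$. The stabiliser $M_\alpha$
commutes with $S_1$, so it fixes $\Delta$ pointwise. It is therefore the
kernel of $M$ on $\Delta$, hence normal in $M$, and hence normal in $N$. As
$N$ is transitive, $M_\alpha=1$. Thus $|M|\le m\le|S_1|$. By the choice of
$S_1$, either $M=1$, or $M$ is a single factor and $|M|=|S_1|=m$.

If $M=1$, then by Lemma~\ref{out} the factor $S_1$ contributes to the sum at
most $\log m+\frac73<\frac83\log m$. Otherwise $m\ge60$, and $S_1$ and $M$
each have a proper subgroup of index at most $m/2$. By Lemma~\ref{out} they
contribute together at most $2\log m+\frac83<\frac83\log m$. The remaining
factors, if there are any, act faithfully and transitively on the $n/m$
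blocks, and by induction they contribute less than $\frac83\log(n/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prim}]
Suppose that $G$ has no abelian minimal normal subgroup. Its socle $N$ is then
a direct product of nonabelian simple groups, and is transitive. Also
$C_G(N)=1$, since otherwise $C_G(N)$ would contain a minimal normal subgroup
of $G$, which would lie in $Z(N)=1$. Corollary~\ref{aut} and
Lemma~\ref{socle} now give $c(G)<\frac83\log n-\frac43$.

Otherwise $n=p^d$ with $p$ prime, and $G=\F_p^d\rtimes H$ acts affinely, with
$H\le\GL(d,p)$ irreducible. By Theorem~\ref{lin},
\[
 c(G)=d+c(H)\le d+\left(\tfrac83\log p-1\right)d-\tfrac43
 =\tfrac83\log n-\tfrac43,
\]
with equality precisely when $p=2$ and $H$ is conjugate to some $L_k$.
Finally, the affine group $(\F_2^2)^{4^k}\rtimes L_k$ is primitive because
$L_k$ is irreducible. It is $\AGL(2,2)\wr T_k$ in product action, and this is
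$P_k$ because $\AGL(2,2)=\sym_4$.
\end{proof}

\end{document}
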